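\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\chara}{char}
\newcommand{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Elliptic ideals with Gorenstein normal tangent cones]{Classification of elliptic ideals with Gorenstein normal tangent cones}
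\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a normal Gorenstein surface singularity of any characteristic. We determine which anti-nef cycles represent elliptic ideals with Gorenstein normal tangent cone. For elliptic singularities this removes the characteristic zero assumption from the classification of Okuma, Watanabe and Yoshida; the answer turns out to be different in every positive characteristic. In general these ideals form a constructible family of dimension at most $\max\{0,p_a(A)-2\}$, and this bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper $(A,\m)$ is an excellent normal Gorenstein local domain of dimension two. We assume that it is not regular and contains an algebraically closed field $k\cong A/\m$, of any characteristic. An $\m$-primary integrally closed ideal $I$ is \emph{represented} by a cycle $Z$ on a resolution $X\to\Spec A$ if $I\cO_X=\cO_X(-Z)$. In that case $I=H^0(\cO_X(-Z))$, and we write $I=I_Z$. An anti-nef cycle $Z>0$ represents an ideal exactly when $\cO_X(-Z)$ is generated (by its global sections).

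Let $Q$ be a minimal reduction of $I$. The normal reduction number and the normal tangent cone of $I$ are
\[
\br(I)=\min\{r\ge1 \mid \ol{I^{n+1}}=Q\ol{I^n}\text{ for all }n\ge r\},
\qquad
\ol G(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}.
\]
Ideals with $\br(I)=1$ are the \emph{$p_g$-ideals}, and those with $\br(I)=2$ are the \emph{elliptic ideals} of \cite{ORWY}. Our subject is the set
\[
\cG(A)=\{I \mid I\text{ is an elliptic ideal and }\ol G(I)\text{ is Gorenstein}\}.
\]

Okuma, Watanabe and Yoshida proved that an elliptic ideal $I_Z$ lies in $\cG(A)$ if and only if $\chi(Z)=0$, and that then $\ell_A(A/I_Z)\le p_g(A)$ \cite[Theorem 2.1]{OWY1}. To apply this criterion to a cycle one must already know two analytic facts, namely that $\cO_X(-Z)$ is generated and that $\br(I_Z)=2$. They listed the members of $\cG(A)$ for elliptic singularities of characteristic zero and for maximally elliptic singularities \cite[Theorem 3.26]{OWY1}, and asked whether $\cG(A)$ is always finite \cite[Question 3.31]{OWY1}.

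In \cite{OWY2} they extended the criterion to any value of $\br(I)$, provided that $\ol G(I)$ is Cohen--Macaulay; see \cite{HKU,B+} for criteria for general filtrations. They also showed that only finitely many weighted dual graphs occur when $\br(I)\ge2$, and they classified the ideals for homogeneous hypersurfaces of degree at most five. For a quintic, $\cG(A)$ is already infinite. This leaves the following problems.

\par\vspace{2mm}\noindent
{\bf Question.}
\begin{enumerate}
\item Which anti-nef cycles represent members of $\cG(A)$?
\item What is $\cG(A)$ for an elliptic singularity of positive characteristic?
\item How large can $\cG(A)$ be?
\end{enumerate}
\par\vspace{2mm}

Our first theorem starts from an arbitrary anti-nef cycle. Condition (2) replaces the hypothesis $\br(I)=2$ by an inequality of cycles, and condition (3) dispenses with generation as well. The canonical divisor $K_X$ is taken to be a cycle. An \emph{obstruction} is a cycle $D$ with $D^2=-1$ together with a point on it satisfying one further condition (Definition~\ref{d:obs}).

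\par\vspace{2mm}\noindent
{\bf Theorem A (see Theorem \ref{Main}).}
Let $Z>0$ be an anti-nef cycle on $X$ which is not orthogonal to any $(-1)$-curve, and put $\Delta=-K_X-Z$. The following are equivalent.
\begin{enumerate}
\item $Z$ represents a member of $\cG(A)$.
\item $\cO_X(-Z)$ is generated, $Z\le -K_X$ and $\chi(Z)=0$.
\item $\Delta\ge0$, $\omega_\Delta\cong\cO_\Delta$, and $\Delta$ has no obstruction.
\end{enumerate}
Under these conditions $\ell_A(A/I_Z)=p_g(A)-h^0(\cO_\Delta)$.
\par\vspace{2mm}

For elliptic singularities we can say exactly when an obstruction exists.

\par\vspace{2mm}\noindent
{\bf Theorem B (see Theorem \ref{t:ell}).}
Let $A$ be elliptic, with elliptic sequence $Z_0,\dots,Z_m$ and $g=p_g(A)$. The cycle $Z_s+\dots+Z_m$ has trivial dualizing sheaf for exactly $g+1$ indices $0=s_0<\dots<s_g=m+1$. The members of $\cG(A)$ are the ideals represented by $Z_0+\dots+Z_{s_i-1}$, where
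\[
s_i-s_{i-1}\ge2\quad\text{or}\quad Z_{s_i-1}^2\le-2 .
\]
\par\vspace{2mm}

In characteristic zero the gaps $s_i-s_{i-1}$ with $i<g$ are all equal \cite{Ok,OWY1}. We show that in characteristic $p$ they may drop by a factor $p$, and can change in no other way. As a result the list of \cite{OWY1} remains valid for $m\le p$, and it can fail for $m=p+1$, whatever the prime $p$ (Remark~\ref{r:char0} and Example~\ref{e:wild}).

The third question has an optimal answer in terms of the arithmetic genus $p_a(A)$.

\par\vspace{2mm}\noindent
{\bf Theorem C (see Theorem \ref{t:dim} and Example \ref{e:sharp}).}
The set $\cG(A)$ is constructible in a finite union of Grassmannians, and
\[
\dim\cG(A)\le\max\{0,\,p_a(A)-2\}\le\max\{0,\,p_g(A)-3\}.
\]
In particular it is finite if $p_a(A)\le2$ or $p_g(A)\le3$. For each value $p_a\ge3$ there is a singularity for which both inequalities are equalities.
\par\vspace{2mm}

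After the preliminaries of Section 1, the three theorems are proved in Sections 2, 3 and 4. The treatment of base points uses the familiar minimal curve form of Reider's method \cite{Rd,CFHR}; the base locus of $K_X$ itself was studied by Konno \cite{Ko}. The behaviour of the gaps is modelled on Raynaud's analysis of wild fibres of elliptic fibrations, for which see \cite{KU,BT}.

\section{Preliminaries}

Let $X\to\Spec A$ be a resolution with exceptional set $E$. A \emph{cycle} is a divisor supported on $E$, and a \emph{$(-1)$-curve} is a smooth rational component of $E$ of self-intersection $-1$. Since $A$ is Gorenstein, we may take $K_X$ to be a cycle. An effective cycle $D$ is a projective curve over $k$ with dualizing sheaf $\omega_D=\cO_D(K_X+D)$, and $\chi(D)=\chi(\cO_D)=-(D^2+K_XD)/2$. Thus $\chi(D+D')=\chi(D)+\chi(D')-DD'$. We put
\[
p_g(A)=h^1(\cO_X),\qquad p_a(A)=\max_{D>0}\,(1-\chi(D)),\qquad \fc=H^0(\cO_X(K_X))\subset A.
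\]
These do not depend on $X$, and $\ell_A(A/\fc)=p_g(A)$. For $I=I_Z$ let $q(nI)=h^1(\cO_X(-nZ))$. This sequence is non-increasing, and $q(\infty I)$ denotes its limit. The ideal $I$ is elliptic if and only if $q(I)=q(\infty I)<p_g(A)$; see \cite[Theorem 3.2]{ORWY} and \cite[Section 1]{OWY1}.

\begin{thm}[{\cite[Theorem 2.1]{OWY1}}]\label{t:OWY}
An elliptic ideal $I_Z$ belongs to $\cG(A)$ if and only if $\chi(Z)=0$.
\end{thm}

We often use the fact that a section of a numerically trivial invertible sheaf on a connected cycle has no zero as soon as it is nonzero at one point. In particular, a generated numerically trivial invertible sheaf on a cycle is trivial. The next three lemmas are standard, and we include their short proofs.

\begin{lem}\label{l:min}
Let $M$ be a divisor with $H^1(\cO_X(K_X-M))\ne0$. Then there are a cycle $D>0$ and a section of $\cO_D(D+M)$ that vanishes identically on no component of $D$. In particular, $H^1(\cO_X(K_X+N))=0$ for every nef divisor $N$.
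\end{lem}

\begin{proof}
By the theorem on formal functions and duality, $H^0(\cO_D(D+M))\ne0$ for some $D>0$. Take $D$ minimal. For a component $F$ of $D$, the kernel of restriction to $F$ is $H^0(\cO_{D-F}(D-F+M))=0$. This proves the first assertion. It implies $(D+M)D\ge0$, which is impossible if $-M$ is nef.
\end{proof}

Hence every cycle $\Delta\ge0$ gives an exact sequence
\begin{equation}\label{eq:res}
0\to\fc\to H^0(\cO_X(K_X+\Delta))\to H^0(\omega_\Delta)\to0,
\end{equation}
whose middle term is an ideal of $A$.

\begin{lem}\label{l:res}
If $x$ is a nonsingular point of the scheme $W$, where $W>0$ is a cycle, then every section of $\omega_W(x)$ vanishes at $x$.
\end{lem}

\begin{proof}
The map $H^1(\omega_W)\to H^1(\omega_W(x))$ is dual to the strict inclusion $H^0(\cO_W(-x))\subset H^0(\cO_W)$, so it is not injective. Now use the sequence $0\to\omega_W\to\omega_W(x)\to k\to0$.
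\end{proof}

\begin{lem}\label{l:qinf}
Let $I=I_Z$, and let $Z^\perp$ be the union of the components $F$ with $ZF=0$. Then $q(\infty I)=h^1(\cO_W(-Z))$ for some cycle $W\ge0$ supported on $Z^\perp$.
\end{lem}

\begin{proof}
The morphism $\pi$ from $X$ to the normalized blow-up of $I$ contracts exactly $Z^\perp$, and $\cO_X(-Z)$ is the pull-back of an ample sheaf. The Leray spectral sequence and Serre vanishing give $q(\infty I)=h^0(R^1\pi_*\cO_X)$. By the theorem on formal functions this is $h^1(\cO_W)$ for a large cycle $W$ on $Z^\perp$. Finally $\cO_W(-Z)\cong\cO_W$.
\end{proof}

\section{Cycles representing elliptic ideals with Gorenstein normal tangent cone}

If $x$ is a nonsingular point of a cycle $W$ and $D$ is a divisor on $X$, we write $\cO_W(D+x)$ for $\cO_W(D)\otimes\cO_W(x)$.

\begin{defn}\label{d:obs}
A cycle $\Delta\ge0$ is \emph{$K$-trivial} if $\omega_\Delta\cong\cO_\Delta$; this includes $\Delta=0$. An \emph{obstruction} for $\Delta$ is a pair $(D,x)$ such that
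\begin{enumerate}
\item $D>0$ is a cycle with $D^2=-1$;
\item $x$ is a nonsingular point of the scheme $D$, and $x\notin\supp\Delta$;
\item $\cO_{D+\Delta}(D+x)$ has a section with no zero on $\supp D$.
\end{enumerate}
\end{defn}

There are few candidates for $D$. Distinct effective cycles of self-intersection $-1$ are orthogonal by the Cauchy--Schwarz inequality, so their number is at most the number of components of $E$.

This section is devoted to the following theorem. Its assumption on $(-1)$-curves is only a normalization: contracting a $(-1)$-curve orthogonal to $Z$ affects neither $H^0(\cO_X(-Z))$ nor the generation of $\cO_X(-Z)$.

\begin{thm}\label{Main}
Let $Z>0$ be an anti-nef cycle on $X$ such that $ZF<0$ for every $(-1)$-curve $F$. Put $\Delta=-K_X-Z$. The following are equivalent.
\begin{enumerate}
\item $Z$ represents a member of $\cG(A)$.
\item $\cO_X(-Z)$ is generated, $Z\le-K_X$ and $\chi(Z)=0$.
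\item $\Delta$ is effective and $K$-trivial, and has no obstruction.
\end{enumerate}
Under these conditions $\fc\subset I_Z$ and $\ell_A(A/I_Z)=p_g(A)-h^0(\cO_\Delta)$. The implication $(2)\Rightarrow(1)$ holds without the assumption on $(-1)$-curves.
\end{thm}

We first locate the base points.

\begin{prop}\label{p:bs}
Let $\Delta\ge0$ be $K$-trivial. A point $x\in E$ is a base point of $\cO_X(K_X+\Delta)$ if and only if $(D,x)$ is an obstruction for $\Delta$ for some $D$.
\end{prop}

\begin{proof}
Put $L=K_X+\Delta$. Let $(D,x)$ be an obstruction, with section $s$. For $h\in H^0(\cO_X(L))$, the product $hs$ is a section of $\omega_{D+\Delta}(x)$. It vanishes at $x$ by Lemma~\ref{l:res}, and hence so does $h$.

Conversely, let $x$ be a base point. By \eqref{eq:res} a trivialization of $\omega_\Delta$ lifts to $X$, so $x\notin\supp\Delta$. Therefore $x$ is also a base point of $\cO_X(K_X)$. Let $\tau\colon X'\to X$ be the blow-up at $x$, with exceptional curve $e$. The sequence
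\[
0\to\cO_{X'}(K_{X'}-2e)\to\tau^*\cO_X(K_X)\to\cO_e\to0
\]
shows that $H^1(\cO_{X'}(K_{X'}-2e))\ne0$. Lemma~\ref{l:min} gives a cycle $D'>0$ and a section $s$ of $\cO_{D'}(D'+2e)$ vanishing identically on no component. Write $D'=\tau^*D-\mu e$ with $D\ge0$. Then
\[
0\le(D'+2e)D'=D^2+1-(\mu-1)^2.
\]
If $D=0$, then $\mu<0$ and the right side is negative. So $D>0$, and we must have $D^2=-1$ and $\mu=1$. Equality then holds, so $s$ has no zero. Since $(D'+2e)e=-1$, the curve $e$ is not a component of $D'$. Thus $D$ has multiplicity one at $x$, the map $D'\to D$ is an isomorphism, and $s$ is a section of $\cO_D(D+x)$ without zeros.

It remains to lift $s$ in the exact sequence
\[
0\to\cO_\Delta\to\cO_{D+\Delta}(D+x)\to\cO_D(D+x)\to0 .
\]
We may assume $\Delta>0$. Let $\xi\in H^1(\cO_\Delta)$ be the coboundary of $s$. Every $h\in H^0(\cO_X(L))$ vanishes at $x$, so multiplication by $h$ maps $\cO_{D+\Delta}(D+x)$ into $\omega_{D+\Delta}$. It maps the subsheaf $\cO_\Delta$ into the subsheaf $\omega_\Delta$. Hence $h\xi$ lies in the kernel of $H^1(\omega_\Delta)\to H^1(\omega_{D+\Delta})$. The trace $H^1(\omega_\Delta)\to k$ factors through this map, so $\xi$ is orthogonal to $h|_\Delta$ under Serre duality. By \eqref{eq:res} the sections $h|_\Delta$ exhaust $H^0(\omega_\Delta)$. Therefore $\xi=0$.
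\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Note that $2\chi(Z)=Z\Delta$. Put $I=H^0(\cO_X(-Z))$.

\par\vspace{2mm}
$(1)\Longrightarrow(2)$: Theorem~\ref{t:OWY} gives $Z\Delta=0$. Write $\Delta=P-N$, where $P,N\ge0$ have no common component, and take $W$ as in Lemma~\ref{l:qinf}. Consider the exact sequence
\[
0\to\cO_W(W-\Delta)\to\cO_{W+P}(W+N)\to\cO_P(W+N)\to0 .
\]
By duality, and because $I$ is elliptic,
\begin{align*}
h^0(\cO_{W+P}(W+N))&=h^1(\cO_{W+P}(-Z))\le q(I)\\
&=q(\infty I)=h^1(\cO_W(-Z))=h^0(\cO_W(W-\Delta)).
\end{align*}
So every section of the middle sheaf vanishes on $P$. Applied to the canonical section of $\cO_X(W+N)$, this gives $P\le W+N$. Hence $P$ is supported on $Z^\perp$. Then $ZN=-Z\Delta=0$, so $N$ is supported on $Z^\perp$ too. As $Z^\perp$ contains no $(-1)$-curve, we obtain
\[
0\le K_XN=-\Delta N=N^2-PN\le N^2 .
\]
Thus $N=0$, that is, $Z\le-K_X$.

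\par\vspace{2mm}
$(2)\Longleftrightarrow(3)$: Assume (2). From $\Delta\ge0$ and $Z\Delta=0$ we see that the generated sheaf $\omega_\Delta=\cO_\Delta(-Z)$ is numerically trivial, hence trivial. Conversely, if $\Delta\ge0$ is $K$-trivial, then $Z\Delta=0$. The equivalence now follows from Proposition~\ref{p:bs}.

\par\vspace{2mm}
$(2)\Longrightarrow(1)$: As just seen, $\cO_\Delta(-Z)=\omega_\Delta$ is trivial. So \eqref{eq:res} gives $\fc\subset I$ and $p_g(A)-h^0(\cO_\Delta)=\ell_A(A/I)>0$. For $n\ge1$ we have $-nZ-\Delta=K_X-(n-1)Z$, and Lemma~\ref{l:min} yields
\[
q(nI)=h^1(\cO_\Delta(-nZ))=h^1(\omega_\Delta)=h^0(\cO_\Delta)<p_g(A).
\]
Hence $I$ is elliptic, and $I\in\cG(A)$ by Theorem~\ref{t:OWY}.
\end{proof}

The theorem settles the case of equality in the bound $\ell_A(A/I)\le p_g(A)$ of \cite{OWY1}.

\begin{cor}\label{c:eq}
Assume $p_g(A)>0$. The only possible member of $\cG(A)$ of colength $p_g(A)$ is $\fc$. It is a member if and only if the minimal resolution carries no cycle $D>0$ with $\cO_D(-D)\cong\cO_D(x)$ for a nonsingular point $x$ of $D$.
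\end{cor}

\begin{proof}
Colength $p_g(A)$ means $\Delta=0$. Then $K_X=-Z$ is nef, so $X$ is minimal. Conversely, on the minimal resolution $-K_X$ is a nonzero anti-nef cycle, and we apply condition (3) to it.
\end{proof}

For an elliptic singularity $\cG(A)$ is a chain with at most $p_g(A)$ members \cite[Theorem 3.16 and Corollary 3.17]{OWY1}. Neither property persists in general.

\begin{ex}
Let $A=\mathbb C[[x,y,z]]/(z^3+x^2y^2+x^6+y^6)$. Blow up the origin of the $(x,y)$-plane and then the two singular points of the strict transform of the branch curve. The normalized triple cover is a resolution $X$. Its exceptional set is a chain $E_1,e,E_2$, where $e$ is a $(-1)$-curve and the $E_i$ are elliptic curves with $E_i^2=-3$. Here $-K_X=2E_1+3e+2E_2$, and $\m$ is represented by $E_1+3e+E_2$. Condition (2) holds with $\Delta=E_1+E_2$. So $\m\in\cG(A)$ and $p_g(A)=3$.

Now contract $e$. The intersection form becomes even, so there are no obstructions. The $K$-trivial cycles $E_1$, $E_2$ and $0$ give three more members of $\cG(A)$, of colengths $2$, $2$ and $3$.
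\end{ex}

\section{Elliptic singularities in arbitrary characteristic}

In this section $A$ is elliptic, that is, $p_a(A)=1$, and $X$ is the minimal resolution. Let $Z_0,\dots,Z_m$ be Yau's elliptic sequence and $B_j=\supp Z_j$. Following \cite{OWY1}, put
\[
C_t=Z_0+\dots+Z_t,\qquad C'_t=Z_t+\dots+Z_m,\qquad C_{-1}=C'_{m+1}=0 .
\]
We need only the following numerical facts, which hold in any characteristic. They are due to Wagreich, Laufer, Yau, Tomari \cite{To1} and N\'emethi \cite{Ne}.

\begin{prop}[{see \cite[3.3, 3.6, 3.8, 3.9]{OWY1}}]\label{p:seq}
\leavevmode
\begin{enumerate}
\item Every cycle $D>0$ has $\chi(D)\ge0$, and $D$ is connected if $\chi(D)=0$.
\item $E=B_0\supsetneq\dots\supsetneq B_m$, and $Z_j$ is the fundamental cycle on $B_j$. For $j<m$ it is orthogonal to every component of $B_{j+1}$.
\item $\chi(Z_j)=\chi(C'_j)=0$ and $-Z_0^2\ge\dots\ge-Z_m^2$.
\item $-K_X=C_m$, and the anti-nef cycles $D\le C_m$ are exactly $C_{-1},\dots,C_m$.
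\end{enumerate}
\end{prop}

In particular $\omega_{C'_j}=\cO_{C'_j}(-C_{j-1})$ is numerically trivial. Define
\[
S=\{\,j \mid 0\le j\le m+1,\ C'_j\text{ is $K$-trivial}\,\}.
\]
Clearly $0,m+1\in S$. The set $\mathcal A_f$ of \cite{OWY1} is $\{t\ge0\mid t+1\in S\}$.

\begin{thm}\label{t:ell}
Put $g=p_g(A)$. Then $S=\{s_0<\dots<s_g\}$ with $s_0=0$, $s_{g-1}=m$ and $s_g=m+1$. For $1\le i\le g$ let
\[
d_i=s_i-s_{i-1},\qquad I_i=H^0(\cO_X(-C_{s_i-1})).
\]
\begin{enumerate}
\item $\ell_A(A/I_i)=i$, and $\cG(A)=\{I_i \mid d_i\ge2\text{ or }Z_{s_i-1}^2\le-2\}$. Each member $I_i$ is represented by $C_{s_i-1}$.
\item For $1\le i\le g-2$, either $d_i=d_{i+1}$, or $\chara k=p>0$ and $d_i=p\,d_{i+1}$.
\item $\cG(A)=\{I_1,\dots,I_\zeta\}$ for some $0\le\zeta\le g$.
\end{enumerate}
\end{thm}

The proof needs three lemmas. Recall that from any cycle $0<D_0\le Z_j$ one reaches $Z_j$ by a \emph{computation sequence} $D_{l+1}=D_l+F_l$, where $F_l$ is a component of $B_j$ with $D_lF_l>0$ \cite{La}.

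\begin{lem}\label{l:jump}
For $0\le j\le m$, the difference $h^0(\omega_{C'_j})-h^0(\omega_{C'_{j+1}})$ is $1$ if $j\in S$ and $0$ otherwise. Moreover $m\in S$.
\end{lem}

\begin{proof}
Let $M=\omega_{C'_j}|_{Z_j}$, so that $0\to\omega_{C'_{j+1}}\to\omega_{C'_j}\to M\to0$ is exact. Since $M$ is numerically trivial, a computation sequence starting from a component $F$ shows that $H^0(M)$ injects into $H^0(M|_F)$. Thus $h^0(M)\le1$, and a nonzero section of $M$ has no zero. So $H^0(\omega_{C'_j})\to H^0(M)$ is nonzero if and only if $j\in S$. Finally $h^0(\omega_{Z_m})=h^0(\cO_{Z_m})>0$, because $\chi(Z_m)=0$.
\end{proof}

\begin{lem}\label{l:gen}
Let $0\le t\le m$ and $t+1\in S$. Then $\cO_X(-C_t)$ has a base point if and only if $Z_t^2=-1$ and $t\in S$.
\end{lem}

\begin{proof}
Put $\Delta=C'_{t+1}$ and $L=K_X+\Delta=-C_t$.

Suppose that $Z_t^2=-1$ and $t\in S$. Then $LC'_t=1$. If $\cO_X(L)$ were generated, a general section would cut out on $C'_t$ an effective Cartier divisor of degree one, that is, a nonsingular point $x$. Then $\omega_{C'_t}(x)\cong\cO_{C'_t}(x)\cong\cO_{C'_t}(L)$ would be generated, contrary to Lemma~\ref{l:res}.

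Conversely, suppose that there is a base point. By Proposition~\ref{p:bs} there is an obstruction $(D,x)$ for $\Delta$, with section $s$. Choose it with $D$ minimal, and let $F$ be the component of $D$ through $x$. Since $\cO_D(D+x)$ is trivial, $DF=-1$ and $D$ is orthogonal to its other components. So $DF'\ge0$ for every component $F'\ne F$ of $E$, and in particular for every component of $\Delta$.

As $K_X$ is nef and $\chi(D)=(1-K_XD)/2$ is a non-negative integer, we have $K_XD=1$ and $\chi(D)=0$. Then $0\le\chi(D+\Delta)=-D\Delta$. It follows that $D$ is orthogonal to all components of $\Delta$, that $D+\Delta$ is connected, and that $LD=1$. Hence $\cO_{D+\Delta}(D+x)$ is numerically trivial, and $s$ has no zero at all.

We claim that $LF=1$. Otherwise $LF=0$, so $K_XF=\Delta F=0$. Thus $F^2=-2$ and $F$ is disjoint from $\Delta$. The cycle $D_1=D-F$ does not contain $F$, and $D_1F=1$, $D_1^2=-1$. So $F$ meets $D_1$ in one point $x_1$, which is nonsingular on $D_1$. The restriction of $\cO_{D+\Delta}(D+x)$ to $D_1+\Delta$ is $\cO_{D_1+\Delta}(D_1+x_1)$. Therefore $(D_1,x_1)$ is an obstruction, contradicting minimality.

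By the claim, $L+D$ is nef. Proposition~\ref{p:seq}(4) gives $C_t-D=C_i$ for some $i<t$, so $D=Z_{i+1}+\dots+Z_t$. The summands are orthogonal and $D^2=-1$. Hence $D=Z_t$ and $Z_t^2=-1$.

If $t=m$, then $t\in S$ by Lemma~\ref{l:jump}. If $t<m$, choose $h\in H^0(\cO_X(L))$ with no zero on $\Delta\neq0$. By Lemma~\ref{l:res}, $hs$ is a section of the numerically trivial sheaf $\omega_{D+\Delta}=\omega_{C'_t}$. It is nonzero at the points of $\Delta$, so it has no zero. Thus $t\in S$.
\end{proof}

Write $\pic^0W$ for the group of numerically trivial invertible sheaves on a cycle $W$. For the characteristic zero counterpart of the next lemma, see \cite{Ok} and \cite[3.22, 3.23]{OWY1}.

\begin{lem}\label{l:pic}
\leavevmode
\begin{enumerate}
\item $\omega_{C'_j}\cong\cO_{C'_j}(-jZ_0)$ for $1\le j\le m$.
\item For $0\le j<m$, the kernel of $\pic^0C'_j\to\pic^0C'_{j+1}$ is isomorphic to the additive group $k$ if $j\in S$, and is zero otherwise.
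\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that the support of $Z_{i-1}-Z_i$ is disjoint from $B_{i+1}$ for $1\le i<m$. Take a computation sequence $D_l$ from $Z_i$ to $Z_{i-1}$. Along it $\chi$ does not increase, so $\chi(D_l)=0$ for all $l$. Suppose that some $F_l$ lies in $B_{i+1}$, and take the first such $l$. Then $D_l$ has non-negative degree on each component of $B_{i+1}$ and positive degree on $F_l$. Hence $\chi(D_l+Z_{i+1})=-D_lZ_{i+1}<0$, which is impossible. So the effective cycle $Z_{i-1}-Z_i$ has no component in $B_{i+1}$. Being orthogonal to $B_{i+1}$, it is disjoint from it.

(2) The group $\pic^0W$ is the group of $k$-points of a smooth algebraic group of dimension $h^1(\cO_W)=h^0(\omega_W)$ \cite[8.4 and 9.2]{BLR}. We pass from $C'_{j+1}$ to $C'_j$ by steps $W\subset W+F$. First add once each component of $B_j$ not in $B_{j+1}$, keeping the cycle connected. In such a step, $\chi(W)=0$ and $0\le\chi(W+F)=\chi(F)-WF$ force $F\cong\PP^1$, $WF=1$ and $\chi(W+F)=0$. So a projective line is attached at one reduced point, and $\pic^0$ does not change.

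In each remaining step the ideal $\mathcal N$ of $W$ in $W+F$ has square zero. Then $\pic^0(W+F)\to\pic^0W$ is surjective, and its kernel is a quotient of the vector group $H^1(\mathcal N)$. Altogether, the kernel in (2) is a connected unipotent group of dimension $h^0(\omega_{C'_j})-h^0(\omega_{C'_{j+1}})$. We conclude by Lemma~\ref{l:jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ell}]
By \eqref{eq:res}, the ideal $H^0(\cO_X(-C_{j-1}))$ has colength $g-h^0(\omega_{C'_j})$; in particular $h^0(\omega_{C'_0})=g$. So Lemma~\ref{l:jump} gives the description of $S$ and the colengths of the $I_i$.

(1) Every member of $\cG(A)$ is represented on the minimal resolution, by Theorem~\ref{t:OWY} and \cite[Lemma 3.4]{OWY1} (or by Lemma~\ref{l:type} below). By Theorem~\ref{Main} and Proposition~\ref{p:seq}(4), the representing cycles are exactly the $C_t$ such that $t+1\in S$ and $\cO_X(-C_t)$ is generated. Apply Lemma~\ref{l:gen} with $t=s_i-1$, noting that $t\in S$ means $d_i=1$.

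(2) For $1\le j\le m$ let $o_j$ be the order of $\cO_{C'_j}(Z_0)$. By Lemma~\ref{l:pic}(1), $j\in S$ if and only if $o_j$ divides $j$. Fix $1\le i\le g-1$ and put $o=o_{s_i}$. By Lemma~\ref{l:pic}(2), $o_j=o$ for $s_{i-1}<j\le s_i$. So $o$ divides $s_i$, and it divides no integer strictly between $s_{i-1}$ and $s_i$. It also divides $s_{i-1}$: this is clear for $i=1$, and otherwise $o\mid o_{s_{i-1}}\mid s_{i-1}$. Hence $d_i=o$.

For $i\le g-2$ we now have $d_i=o_{s_i}$ and $d_{i+1}=o_{s_i+1}$. Thus $\cO_{C'_{s_i}}(d_{i+1}Z_0)$ is an element of order $d_i/d_{i+1}$ in a group isomorphic to $k$. This proves (2).

(3) By (2) and $d_g=1$, the sequence $d_i$ is non-increasing. So is the sequence $-Z_{s_i-1}^2$. The assertion follows from (1).
\end{proof}

\begin{rem}\label{r:char0}
Suppose that $\chara k=0$, or that $\chara k=p\ge m$. Since $d_1+\dots+d_{g-1}=m$, part (2) gives $d_1=\dots=d_{g-1}$. If $A$ is not maximally elliptic, that is, if $g\le m$, this common value is at least $2$. Then $I_1,\dots,I_{g-1}\in\cG(A)$, and $I_g\in\cG(A)$ if and only if $Z_m^2\le-2$. This is the list of \cite[Theorem 3.26(2)]{OWY1}.
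\end{rem}

In every positive characteristic, arbitrarily many ideals can be missing from that list. The case $a=b=1$ below has $m=p+1$.

\begin{ex}\label{e:wild}
Let $\chara k=p>0$, let $a,b\ge1$ with $p\nmid b$, and put $m=ap+b$. We construct a Gorenstein elliptic singularity $A$, not maximally elliptic, with
\[
p_g(A)=a+b+1,\qquad \#\cG(A)=a .
\]
The characteristic zero list would have $a+b$ members.

We start from a wild fibre of a classical kind (cf.\ \cite{KU}). Let $\Gamma$ be an ordinary elliptic curve. Let a generator $\sigma$ of $\mathbb Z/p$ act on $\Gamma$ by a translation of order $p$, and on $k[[u]]$ by $\sigma(u)=u(1+u^b)^{-1/b}$. The invariant ring is $k[[t]]$, where $t$ is the norm of $u$. For every uniformizer $v$ the element $\sigma(v)-v$ has order $b+1$, and the different has exponent $(b+1)(p-1)$. The diagonal action is free, so
\[
V=(\Gamma\times\Spec k[[u]])/\langle\sigma\rangle
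\]
is regular, and it is projective over $k[[t]]$. Its closed fibre is $pF$, where $F$ is an elliptic curve whose pull-back is $\di(u)$. The regular $1$-form on $\Gamma$ is invariant and $pF\sim0$, whence
\[
K_V\sim(b+1)(p-1)F\sim-(m+1)F .
\]
A trivialization of $\cO_{nF}(-F)$ is an invariant generator of $(u)/(u^{n+1})$. Therefore
\begin{equation}\label{eq:ord}
\cO_{nF}(F)\text{ has order $1$ if $n\le b$, and order $p$ if $n>b$.}
\end{equation}

Blow up a point of $F$, and then $m$ more times a general point of the latest exceptional curve. Let $\rho_n\colon V_n\to V$ be the composite of the first $n$ blow-ups. The closed fibre of $V_{m+1}$ is supported on a chain $F_0,\dots,F_{m+1}$ with self-intersections $-1,-2,\dots,-2,-1$, where $F_0$ is the strict transform of $F$. Contract $F_0\cup\dots\cup F_m$ to a normal point \cite[6.7]{BLR}, and let $A$ be its local ring. The divisor
\[
K_{V_{m+1}}\sim-\sum_{i=0}^{m}(m+1-i)F_i
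\]
is supported on the contracted curves, so $A$ is Gorenstein. The fundamental cycle $F_0+\dots+F_m$ has $\chi=0$, so $A$ is elliptic. Its elliptic sequence is $Z_j=F_0+\dots+F_{m-j}$, and $Z_j^2=-1$.

Let $1\le j\le m$ and $n=m+1-j$. The cycle $C'_j=\sum_{i<n}(n-i)F_i$ maps isomorphically onto the divisor $n\rho_n^*F-K_{V_n/V}$ of $V_n$. Since $R\rho_{n*}\cO_{V_n}(K_{V_n/V})=\cO_V$, the direct image of $\cO_{C'_j}$ on $V$ is $\cO_{nF}$. By the projection formula, $\pic(nF)\to\pic C'_j$ is injective. It sends $\cO_{nF}(F)$ to $\cO_{C'_j}(Z_0)$, because $\rho_{m+1}^*F=Z_0+F_{m+1}$ and $F_{m+1}$ is disjoint from $C'_j$. By \eqref{eq:ord}, $\cO_{C'_j}(Z_0)$ has order $p$ for $j\le ap$ and order $1$ for $j>ap$. Lemma~\ref{l:pic}(1) now gives
\[
S=\{0,p,2p,\dots,ap\}\cup\{ap+1,ap+2,\dots,m+1\}.
\]
By Theorem~\ref{t:ell}, $p_g(A)=a+b+1\le m$ and $\cG(A)=\{I_1,\dots,I_a\}$.
\end{ex}

\section{The dimension of the set of ideals for which $\ol G(I)$ is Gorenstein}

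We return to an arbitrary $A$. By Theorem~\ref{Main}, the map $I\mapsto I/\fc$ identifies $\cG(A)$ with a set of closed points of $\operatorname{Gr}(A/\fc)$, the variety of all $k$-subspaces of $A/\fc$. Our aim is the following bound.

\begin{thm}\label{t:dim}
The set $\cG(A)$ is constructible in $\operatorname{Gr}(A/\fc)$, and
\[
\dim\cG(A)\le\max\{0,\,p_a(A)-2\}\le\max\{0,\,p_g(A)-3\}.
\]
\end{thm}

Let $I\in\cG(A)$, and represent it by $Z$ on $X$ as in Theorem~\ref{Main}. Then $X$ is obtained from the minimal resolution $X_0$ by $N\ge0$ blow-ups of points. Let $e_1,\dots,e_N$ be the total transforms of their exceptional curves. Omitting pull-backs from the notation, write
\[
Z=Z^\circ+\mu_1e_1+\dots+\mu_Ne_N,
\]
where $Z^\circ$ is a cycle on $X_0$. We call $(Z^\circ;\mu_1,\dots,\mu_N)$ a \emph{type} of $I$. The first lemma is in the spirit of the finiteness of graphs in \cite[Section 4]{OWY2}.

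\begin{lem}\label{l:type}
We have $0<Z^\circ\le-K_{X_0}$, all $\mu_i\ge1$, and
\[
\sum_{i=1}^N\frac{\mu_i(\mu_i+1)}2=-\chi(Z^\circ)\le p_a(A)-1 .
\]
In particular, only finitely many types occur.
\end{lem}

\begin{proof}
The cycle $Z$ has support $E$ and $Z\le-K_X$; pushing forward gives the first assertion. Each $e_i$ contains a $(-1)$-curve of $X$, so $\mu_i=-Ze_i\ge1$. The equality is the relation $\chi(Z)=0$, expanded by means of $K_X=K_{X_0}+\sum e_i$.
\end{proof}

The next lemma says that a last centre of multiplicity one cannot move by itself.

\begin{lem}\label{l:rigid}
Let $Z'>0$ be a cycle on a resolution $X'$ with exceptional set $E'$. For $x\in E'$ let $\tau\colon X\to X'$ be the blow-up at $x$, with exceptional curve $e$. Then $Z=\tau^*Z'+e$ satisfies condition $(2)$ of Theorem~\ref{Main} for only finitely many $x$.
\end{lem}

\begin{proof}
Otherwise the condition holds at two distinct nonsingular points $x,y$ of $E'$ lying on the same component $F$. Put $L=-Z'$ and $\Delta'=L-K_{X'}$. On the blow-up at $x$, the cycle $\Delta=\tau^*\Delta'-2e$ is effective and supported on $Z^\perp$. Since $Ze=-1$, the curve $e$ is not a component of $\Delta$. Hence $F$ has coefficient $2$ in $\Delta'$, the cycle $\Delta$ is the strict transform of $\Delta'$, and $LF=1$. Put $W=\Delta'-F$. Then $x$ and $y$ are nonsingular points of $W$.

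The sections of $\cO_X(-Z)$ are the sections of $\cO_{X'}(L)$ vanishing at $x$. They have no common zero on $e$, so their linear parts span the cotangent space at $x$. Choose one, say $h$, whose linear part is that of a local equation of $F$. Then $h|_F$ vanishes at least doubly at $x$, so it is zero, as $LF=1$. Thus $h$ is a section of $\cO_{X'}(L-F)=\cO_{X'}(K_{X'}+W)$, and it generates this sheaf at $x$. So $\omega_W$ has a section that does not vanish at $x$.

Next choose a section of $\cO_X(-Z)$ with no zero on $\Delta$. As a section of $\cO_{X'}(L)$, it cuts out on $W$ exactly the reduced point $x$. So $\cO_W(L)\cong\cO_W(x)$, and in the same way $\cO_W(L)\cong\cO_W(y)$. Hence $\cO_W(x)$ also has a section that does not vanish at $x$. The product of the two sections contradicts Lemma~\ref{l:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Fix a type $(Z^\circ;\mu_1,\dots,\mu_N)$ that occurs. We parametrize sequences of blow-ups by the usual iteration \cite{Kl}. Let $T_0=\Spec k$ and $\cX_0=X_0$. Let $T_{i+1}$ be the reduced fibre of $\cX_i$ over $\m$, and let $\cX_{i+1}$ be the blow-up of $\cX_i\times_{T_i}T_{i+1}$ along the tautological section. Inductively $\cX_i\to T_i$ is flat with geometrically regular fibres. So the section is regularly embedded, and the blow-up commutes with passage to fibres. The scheme $T_i$ is projective of dimension $i$ over $k$. Its closed points correspond to the sequences of $i$ blow-ups of $X_0$ at points over $\m$.

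For a closed point $t\in T_N$, let $X_t$ be the corresponding resolution, $Z_t=Z^\circ+\sum\mu_ie_i$, and $I_t=H^0(\cO_{X_t}(-Z_t))$. We always have $\chi(Z_t)=0$. So $Z_t$ satisfies condition (2) of Theorem~\ref{Main} if and only if
\begin{equation}\label{eq:U}
I_t\cO_{X_t}=\cO_{X_t}(-Z_t)\quad\text{and}\quad\sum(\mu_i+1)e_i\le-K_{X_0}-Z^\circ .
\end{equation}
The three effective cycles in \eqref{eq:U} are fibres of closed subschemes of $\cX_N\otimes_AA/\m^\nu$ for a fixed large $\nu$, and this scheme is projective over $T_N$. The ideal $I_t$ is the kernel of $A\to H^0(\cO_{Z_t})$. By generic base change, $T_N$ has a finite stratification such that $t\mapsto I_t/\m^\nu$ is a morphism to a Grassmannian on each stratum. There the conditions \eqref{eq:U} assert inclusions between fibres of closed subschemes. They therefore define a constructible set $U\subset T_N$.

By Theorem~\ref{Main} and Lemma~\ref{l:type}, $\cG(A)$ is the union of the images of finitely many such sets $U$, so it is constructible. Clearly $\dim U\le N\le p_a(A)-1$. If $N=p_a(A)-1\ge1$, then all $\mu_i$ equal $1$ by Lemma~\ref{l:type}. In that case $U\to T_{N-1}$ has finite fibres by Lemma~\ref{l:rigid}, and $\dim U\le N-1$. This proves the first inequality.

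The second follows from the known fact that $p_a(A)<p_g(A)$ when $p_g(A)\ge2$ (cf.\ \cite{To2}), whose proof we recall. For $D>0$ we have $1-\chi(D)\le h^1(\cO_D)\le p_g(A)$. If both are equalities, then $h^0(\cO_D)=1$, and $H^0(\cO_X(K_X+D))=A$ by \eqref{eq:res}. Hence $D\ge-K_X$, and $p_g(A)\le\ell_A(A/H^0(\cO_X(-D)))\le1$.
\end{proof}

\begin{cor}\label{c:fin}
Assume that $p_a(A)\le2$ or $p_g(A)\le3$. Apart from $p_g$-ideals, only finitely many $\m$-primary integrally closed ideals of $A$ have a Gorenstein normal tangent cone.
\end{cor}

\begin{proof}
The set $\cG(A)$ is finite by Theorem~\ref{t:dim}. If $\ol G(I)$ is Gorenstein and $r=\br(I)\ge2$, then $r\le p_g(A)+1$ and $\ol{I^{r-1}}\in\cG(A)$ \cite[Theorem 2.1 and Corollary 2.6]{OWY2}. The pair $(r,\ol{I^{r-1}})$ determines $I$.
\end{proof}

These bounds cannot be improved in any characteristic.

\begin{ex}\label{e:sharp}
For $n\ge2$ we construct $A$ with
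\[
\dim\cG(A)=n-1,\qquad p_a(A)=n+1,\qquad p_g(A)=n+2 .
\]
Let $\Gamma$ be an elliptic curve and $M$ a divisor of degree $n$ on it. Choose a reduced divisor $P_1+\dots+P_{3n}\sim3M$, and put
\[
D=-M+\tfrac12\sum P_i,\qquad R=\bigoplus_{j\ge0}H^0(\Gamma,\cO_\Gamma(\lfloor jD\rfloor)),\qquad A=R_{R_+}.
\]
Since $3D-\frac12\sum P_i\sim K_\Gamma$, the normal ring $R$ is Gorenstein with $a$-invariant $3$, and $p_g(A)=\sum_{j\le3}\dim R_j$ \cite{Wt}. The spaces $R_0,\dots,R_3$ have dimensions $1,0,n,1$, and $R_2\cong H^0(\cO_\Gamma(M))$. So $p_g(A)=n+2$. The exceptional set of $X_0$ consists of $\Gamma$, with $\Gamma^2=-2n$, and of a $(-2)$-curve $E_i$ through each $P_i$. For $Z^\circ=2\Gamma+\sum E_i$ we find $-K_{X_0}=2Z^\circ$ and $\chi(Z^\circ)=-n$.

A general $f\in R_2$ has $n$ distinct zeros $x_1,\dots,x_n$ on $\Gamma$, all different from the $P_i$. Then $\di_{X_0}(f)=Z^\circ+\sum H_j$, where $H_j$ is a curve transversal to $\Gamma$ at $x_j$. A nonzero $w\in R_3$ has divisor $3\Gamma$ near each $x_j$. Let $X$ be the blow-up of $X_0$ at $x_1,\dots,x_n$, and put $Z=Z^\circ+\sum e_j$. Both $f$ and $w$ are sections of $\cO_X(-Z)$. The first generates it at all points of $E$ except those on the strict transforms of the $H_j$, and the second generates it at these points. Moreover $\chi(Z)=0$ and $-K_X-Z=Z^\circ-2\sum e_j\ge0$.

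By Theorem~\ref{Main}, the ideal $I_Z=(f)+R_{\ge3}A$ lies in $\cG(A)$. These ideals form a dense open subset of $\PP(R_2)\cong\PP^{n-1}$. Hence $\dim\cG(A)\ge n-1=p_g(A)-3$, and both inequalities in Theorem~\ref{t:dim} are equalities.
\end{ex}

We have not determined exactly when $\cG(A)$ is empty. It contains $\m$ if $\br(\m)=2$ \cite[Proposition 2.4]{OWY1}, and it contains $\fc$ under the condition of Corollary~\ref{c:eq}.

\begin{quest}
Is $\cG(A)$ nonempty whenever $\m$ is not a $p_g$-ideal?
\end{quest}

\end{document}
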